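\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mean}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Frequent actions and private signals]
{Limit values of zero-sum games with frequent actions and private signals for path-dependent piecewise deterministic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

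\begin{abstract}
Two opponents control a hidden path-dependent piecewise deterministic process, see each other's actions, and receive private signals at its jumps. We prove that the values of this zero-sum game converge as the stage duration vanishes, provided one player can tell, on receiving a signal, whether the other has received one too. This settles the limit value problem for public signals, for nested information, and for signals that are never simultaneous, in each case with an almost optimal rate. If the jump intensities depend on the actions only through the state, no condition on the information is needed.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Piecewise deterministic processes; zero-sum games; asymmetric information; vanishing stage duration; non-local Isaacs equations.

\smallskip
\noindent\textbf{AMS 2020:} 91A15, 91A23, 91A27, 60G55, 49L25

\tableofcontents

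\section{Introduction}

A common way to give meaning to a zero-sum game in continuous time is to let the players act at the times $0,1/n,2/n,\ldots$, while the state evolves at its own pace. If $v_n$ is the value of the resulting game, the basic question is whether
\begin{equation}\label{E:limit}
v=\lim_{n\to\infty}v_n
\end{equation}
exists. For controlled Markov chains, this is known for a few information structures (see section~\ref{SS:related}). In each of them the beliefs of the players form a finite-dimensional state variable, and $v$ is found from a Hamilton--Jacobi equation. With general private signals there is no such variable, since beliefs of every order may matter. To our knowledge, the problem has remained open there. We attack it without using beliefs as a state.

Our state is a path-dependent piecewise deterministic process (PDP), as studied for a single, fully informed controller by Bandini and Keller \cite{BK}. Both players control its flow and its jump intensities. Actions are public. At each jump, each player may or may not receive a private signal. The main results are that \eqref{E:limit} exists in each of the following cases.
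\begin{itemize}
\item[(A)] One of the players, whenever he receives a signal, can tell whether the opponent has received some signal at the same instant (Theorem~\ref{T:main}). If both players can, then $|v_n-v|\le C_\eps n^{-1/2+\eps}$ for every $\eps>0$.
\item[(B)] The intensities do not depend on the current actions. The signals are then unrestricted, and $|v_n-v|\le Cn^{-1/2}$ (Corollary~\ref{C:exo}). This is a special case of a result for two arbitrary filtrations (Theorem~\ref{T:exo}).
\end{itemize}
In (A), the player need not know the content of the opponent's signal, and the opponent may receive further signals that he does not notice.

We do not settle \eqref{E:limit} when (A) and (B) both fail. In that case the intensities are directly controlled, and each player has a signal that is sometimes, but not always, accompanied by a signal to the other.

\begin{remark}\label{R:basic}
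In the following cases both players have the property in (A). They are of interest already for a finite Markov chain with controlled rates.

(i) \emph{Public signals.} Both players observe the same function of the state. We also identify $v$ in this case (Theorem~\ref{T:Isaacs}).

(ii) \emph{Nested information.} Each player observes the cell of a partition of the state space, and one partition refines the other.

(iii) \emph{Interacting private states.} The state has two components that never jump together, and each player observes one of them. All rates may depend on both components and on both actions.
\end{remark}

\subsection{Related research}\label{SS:related}
For a publicly observed finite state, \eqref{E:limit} is treated in \cite{Neyman} and \cite{Sorin}. Players who receive no signal about the state are covered by \cite{Sorin} and \cite{Novikov}. The closest work is that of Cardaliaguet, Rainer, Rosenberg, and Vieille \cite{CRRV}, where one player observes the chain and the other sees only the actions. Two-sided models in which each player observes a chain of his own, so that beliefs have product form, appear in \cite{CRRV} and \cite{G19}. Games with an uncontrolled diffusion and a better informed player are studied in \cite{G16} and \cite{GR}.

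If all private information is received at time zero, one is in the setting of Mertens and Zamir \cite{MZ} or, with controlled dynamics, of \cite{Car} and \cite{OB}. These works deal with finitely many types. Arbitrary correlated types cannot be reached from them by a compactness argument for the value-based distance, see \cite{GPR}.

We know of no earlier result that covers (A), (B), or any item of Remark~\ref{R:basic} in full, although our knowledge of recent preprints is incomplete.

\subsection{Our approach}
As in \cite{BK}, we write the history of a PDP as a function of its jump times, its marks, and the control history. In a game the control history is public. Hence all that a player knows privately is a short list of dates and signals, which takes $O(\log n)$ bits. Over $n$ stages, his mixed action can therefore be predicted well at most stages.

In section~\ref{S:Isaacs} we use an idea from \cite{BK}, which goes back to \cite{DF}. It is to freeze the payoff that follows a jump and to treat it as a running payoff. As stressed in \cite{BK}, the frozen term need only be measurable in the jump time. A similar lack of regularity arises in case (A), because a strategy may depend on the date of a signal in an arbitrary way. So we cannot move jumps that both players see. We compare a coarse game with a fine one by identifying each coarse stage with a \emph{randomly chosen} fine stage. Such sampling needs no regularity in the jump time, and the prediction keeps the choice hidden.

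Jumps that the opponent does not see need a different treatment, since he could not reproduce their position in the fine game. We postpone them by a random time change. The outcome is that $(v_n)$ is almost monotone.

Several other tools are borrowed. Making information exogenous by a change of measure is Witsenhausen's static reduction \cite{Wi}. Random time changes are standard \cite[Chapter~6]{EK}. The prediction bound is of the kind used in reputation theory \cite{Go}, in the exponential form found in \cite{HM}. For (B) we use the control with a guide of Krasovskii and Subbotin \cite{KS}, in the randomized form of Blackwell \cite{Bl} (see also \cite{Av}). We apply it to the control history instead of the state.

\subsection{A race with private breakthroughs as a possible application}
Two firms compete for market share. Their investments are public, but each firm alone observes its technical breakthroughs. The breakthrough rates depend on both investments and on an unknown common difficulty of the project. Hence the private histories are correlated, and each firm controls what both will learn. Case (A) applies.

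\subsection{Organization of the rest of the paper}
Sections~\ref{S:notation} and \ref{S:setup} fix the notation and the probabilistic setup. Section~\ref{S:game} defines the game and reduces it to a discrete-time game. Section~\ref{S:limit} proves (A) and (B). Section~\ref{S:Isaacs} treats public signals. A stability estimate is proved in the appendix.

\section{Notation and preliminaries}\label{S:notation}

The horizon is $1$. Player~1 maximizes and has a finite action set $I$. Player~2 minimizes and has a finite action set $J$. Put $A:=I\times J$. For $a\in A$, let $\mathbf{1}_a\in\R^A$ be the corresponding unit vector. We write $\mathcal{P}(F)$ for the probability vectors on a finite set $F$, $|\cdot|$ for the Euclidean norm, and $|\cdot|_1$ for the $\ell^1$-norm. The letter $C$ denotes constants that depend only on the data.

Let $\cL$ be the compact set of Lipschitz paths $L:[0,1]\to\R^A$ with $L(0)=0$ and $\dot L(t)\in\mathcal{P}(A)$ a.e., normed by $\|L\|:=\sup_t|L(t)|$. The \emph{occupation path} of a control history $a(\cdot)$ is $L(t)=\int_0^t\mathbf{1}_{a(u)}\,\dd u$.

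On $[0,1]\times D([0,1],\R^d)$ we use the pseudo-metric
\[
\rho((t,x),(\tilde t,\tilde x)):=|t-\tilde t|+|x(t)-\tilde x(\tilde t)|+\int_0^1|x(u\wedge t)-\tilde x(u\wedge\tilde t)|\,\dd u .
\]

\section{The canonical setup}\label{S:setup}

\subsection{The canonical space of marked point processes}\label{SS:MPP}
Let $E_0$ and $E$ be finite sets and $p_0\in\mathcal{P}(E_0)$. Let $\Omega$ be the set of all lists
\[
\omega=(e_0;(t_1,e_1),\ldots,(t_k,e_k)),\qquad k\ge0,\quad 0<t_1<\cdots<t_k\le1,
\]
with $e_0\in E_0$ and $e_q\in E$ for $q\ge1$. We call $(t_q,e_q)$ an \emph{event} with \emph{mark} $e_q$. Under the reference measure $\Prob$, $e_0$ has law $p_0$ and, independently, the marks arrive according to independent Poisson processes of rate one.

For $p\in\{1,2\}$, let $s_p$ map $E_0$ and $E$ to a finite set that contains a symbol $\circ$ for ``no signal''. Player $p$ learns $s_p(e_0)$ at time $0$. At time $t_q$ he learns $s_p(e_q)$ if $s_p(e_q)\ne\circ$, and otherwise he notices nothing. This defines his filtration $(\cF^p_t)$.

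\begin{definition}
Player~1 \emph{recognizes exclusive signals} if, for all $e,\tilde e\in E$,
\[
s_1(e)=s_1(\tilde e)\neq\circ\ \text{ and }\ s_2(e)=\circ\quad\Longrightarrow\quad s_2(\tilde e)=\circ .
\]
The definition for player~2 is symmetric.
\end{definition}

\subsection{Games with exogenous information}\label{SS:exo}
Consider any probability space with two filtrations $(\cF^1_t)$ and $(\cF^2_t)$, a partition $0=u_0<\cdots<u_n=1$, and integrable payoffs $\Psi(\cdot,\mathbf a)$, $\mathbf a\in A^n$. At time $u_{l-1}$ the players simultaneously choose $a_l=(i_l,j_l)$, which is in force on $(u_{l-1},u_l]$.

A strategy $\sigma$ of player~1 assigns to each $l$ and each $a_{<l}=(a_1,\ldots,a_{l-1})$ an $\cF^1_{u_{l-1}}$-measurable random element $\sigma_l(\cdot|a_{<l})$ of $\mathcal{P}(I)$. Strategies $\tau$ of player~2 are defined likewise. The expected payoff is
\begin{equation}\label{E:payoff}
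\Mean\sum_{\mathbf a\in A^n}\Psi(\cdot,\mathbf a)\prod_{l=1}^n\sigma_l(i_l|a_{<l})\,\tau_l(j_l|a_{<l}).
\end{equation}
By Kuhn's theorem, a rule that draws and remembers private random variables is equivalent to such a strategy. We use this freely.

\begin{lemma}\label{L:value}
This game has a value, and both players have optimal strategies.
\end{lemma}

\begin{proof}
The products $x_l(a_{<l},i_l)=\prod_{m\le l}\sigma_m(i_m|a_{<m})$ are characterized by being nonnegative and $\cF^1_{u_{l-1}}$-measurable, with $\sum_ix_l(a_{<l},i)=x_{l-1}(a_{<l-1},i_{l-1})$ and $x_0=1$. So they form a convex weak-$*$ compact subset of a finite product of $L^\infty$-spaces. The same holds for player~2. In these variables \eqref{E:payoff} is bilinear and separately continuous, and Sion's minimax theorem \cite{Sion} applies.
\end{proof}

\section{Zero-sum games for path-dependent PDPs}\label{S:game}

\subsection{The data}
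We are given initial states $x_0(e_0)\in\R^d$, a drift $f(t,x,a)\in\R^d$, jump sizes $b(t,x,e)\in\R^d$, intensities $\lambda(t,x,a,e)\ge0$, a running payoff $\ell(t,x,a)$, and a terminal payoff $g(x)$. Here $x\in D([0,1],\R^d)$. The next assumption holds throughout.

\begin{assumption}\label{A:data}
The functions $f$, $b$, $\lambda$, and $\ell$ are bounded and $\rho$-Lipschitz in $(t,x)$. The function $g$ is bounded and $\rho$-Lipschitz in $(1,x)$.
\end{assumption}

\begin{example}\label{Ex:chain}
A controlled Markov chain on a finite set $Z\subset\R$ is obtained with $f=0$. Each mark $e$ specifies a transition $z\to z'$ and a pair of signals. It has size $z'-z$ and intensity $q(a,e)$ if the current state is $z$, and intensity zero at the other points of $Z$. The data are interpolated between these points. If a player observes the cell of a partition of $Z$, his signal is the pair of old and new cells if they differ, and $\circ$ otherwise. This yields the cases in Remark~\ref{R:basic}.
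\end{example}

\subsection{The flow and the game}
Fix $\omega\in\Omega$ and $L\in\cL$. Let $X^0$ start at $x_0(e_0)$ and solve
\begin{equation}\label{E:flow}
\dot X(t)=\sum_{a\in A}f(t,X,a)\,\dot L^a(t).
\end{equation}
For $1\le q\le k$, let $X^q$ agree with $X^{q-1}$ on $[0,t_q)$, jump by $b(t_q,X^{q-1},e_q)$ at $t_q$, and solve \eqref{E:flow} afterwards. The state is $X:=X^k$.

In the game $\Gamma_n$, the players use strategies as in section~\ref{SS:exo}, for the partition $u_l=l/n$ and the filtrations of section~\ref{SS:MPP}. After the $q$-th event, the mark $e$ arrives with intensity $\lambda(t,X^q,a(t),e)$. The payoff is $\int_0^1\ell(t,X,a(t))\,\dd t+g(X)$.

We call $\alpha_q:=a(t_q)$ the \emph{label} of the $q$-th event. For arbitrary $\omega$, $\alpha\in A^k$, and $L\in\cL$, put
\begin{align*}
\Lambda(\omega,\alpha,L)&:=\exp\Big(|E|-\sum_{a,e}\int_0^1\lambda(t,X,a,e)\,\dd L^a(t)\Big)\prod_{q=1}^k\lambda(t_q,X^{q-1},\alpha_q,e_q),\\
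\Phi(\omega,\alpha,L)&:=\Lambda(\omega,\alpha,L)\Big(\sum_a\int_0^1\ell(t,X,a)\,\dd L^a(t)+g(X)\Big).
\end{align*}
By the likelihood formula for point processes with bounded intensities \cite[Chapter~VI]{Br}, $\Lambda$ is the density of the law of the play with respect to its law when the same strategies are used under $\Prob$. Thus $\Gamma_n$ is a game with exogenous information on $(\Omega,\Prob)$ with payoff $\Phi$. By Lemma~\ref{L:value}, it has a value $v_n$.

The next lemma is all that we shall need to know about $\Phi$. It is proved in the appendix.

\begin{lemma}\label{L:Phi}
There is an $M\ge1$ such that $|\Phi|\le M^{k+1}$ and
\[
|\Phi(\omega,\alpha,L)-\Phi(\tilde\omega,\alpha,\tilde L)|\le M^{k+1}\Big(\|L-\tilde L\|+\max_q|t_q-\tilde t_q|\Big)
\]
whenever $\omega$ and $\tilde\omega$ have the same sequence of marks $e_0,\ldots,e_k$.
\end{lemma}

\subsection{A related discrete-time game}
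Let $G_n$ be the following game with exogenous information. First $e_0$ is drawn and player $p$ learns $s_p(e_0)$. In each of $n$ stages, the numbers of events with the various marks are independent Poisson variables with mean $1/n$. After the stage, each player learns how many times he has received each signal other than $\circ$. If no stage contains two events, the payoff is $\Phi$, where an event in stage $l$ has time $l/n$ and label $a_l$. Otherwise the payoff is zero. Let $w_n$ be the value of $G_n$.

\begin{lemma}\label{L:discrete}
We have $|v_n-w_n|\le C/n$ and $|w_{n+1}-w_n|\le C/n$.
\end{lemma}

\begin{proof}
(i) Given $k$, two events fall into one stage with probability at most $k^2/n$. Since $k$ is Poisson with mean $|E|$, Lemma~\ref{L:Phi} shows that replacing the payoff of $\Gamma_n$ by that of $G_n$ changes every expected payoff by at most $C/n$. Suppose that, after this replacement, one player ignores the exact times of his signals. Given all counts, the times of the opponent's signals are independent and uniform in their stages. They are therefore just private randomization. Hence each player can guarantee $w_n$.

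(ii) Strategies in $G_n$ are the same objects as strategies for the first $n$ stages of $G_{n+1}$. Plays of $G_{n+1}$ with an event in the last stage contribute at most $C/n$. Any other array of counts, with $k$ events, has $(n/(n+1))^k$ times its probability in $G_n$. The corresponding event times and occupation paths differ by at most $C/n$. Now apply Lemma~\ref{L:Phi}.
\end{proof}

\section{The limit value}\label{S:limit}

To compare two games, we fix an optimal strategy of player~1 in one and an optimal strategy of player~2 in the other. We let these two strategies interact. Then we show that each player can reproduce the interaction in the game where he has not yet been given a strategy.

\subsection{Controlled intensities}

\begin{lemma}\label{L:key}
Suppose that player~1 recognizes exclusive signals. For every $\eps>0$ there is a $C_\eps$ such that
\[
w_{nN}\le w_n+C_\eps n^{-1/2+\eps}\qquad\text{for all }n,N\ge1 .
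\]
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Put $h:=1/n$. We call $G_n$ the coarse game and $G_{nN}$ the fine game. The fine stages are grouped into blocks $l=1,\ldots,n$, each with substages $r=1,\ldots,N$. Objects of the fine game carry a prime. Fix an optimal strategy $\tau$ of player~2 in $G_n$ and an optimal strategy $\sigma'$ of player~1 in $G_{nN}$.

Call an event \emph{visible} if $s_2(e)\neq\circ$ and \emph{hidden} otherwise. Both words refer to player~2. No constant below depends on $N$.

\medskip
\textit{Step 1 (a public predictor).} Let $\theta$ denote the complete signal record of player~2 in $G_n$, that is, his initial signal and his counts in all stages. It takes countably many values. Let $\pi$ be its law. If $\pi(\theta)>0$ and $\theta$ contains $m$ signals after time zero, the Poisson probabilities give
\begin{equation}\label{E:prior}
\pi(\theta)\ge C^{-1}n^{-m}/m!.
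\end{equation}
Write $\tau_l^\theta(\cdot|a_{<l})$ for the mixed action prescribed by $\tau$. It depends only on the part of $\theta$ before stage $l$. Put
\[
W_l(\theta):=\pi(\theta)\prod_{u<l}\tau_u^\theta(j_u|a_{<u}),\qquad
\hat y_l:=\frac{\sum_\theta W_l(\theta)\,\tau_l^\theta(\cdot|a_{<l})}{\sum_\theta W_l(\theta)},
\]
with $\hat y_l$ uniform if the denominator vanishes. Then $\hat y_l$ is a function of $a_{<l}$ alone. For the true record $\theta$, write $y_l:=\tau_l^\theta(\cdot|a_{<l})$ and $\eta_l:=|y_l-\hat y_l|_1$.

\medskip
\textit{Step 2 (the joint play).} For each $a\in A$, let $\Pi_a$ be a Poisson process on $(0,\infty)$ in which every hidden mark has rate one. We call it the \emph{clock} of $a$. The clocks and all draws below are independent unless stated otherwise. Draw $e_0$, and generate block $l$ as follows.
\begin{enumerate}
\item Draw $R_l$ uniformly in $\{1,\ldots,N\}$. Draw $j'_{l,r}$ from $y_l$ if $r=R_l$, and from $\hat y_l$ otherwise.
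\item Draw the visible events of coarse stage $l$ as in $G_n$. In the fine game, put them all into substage $R_l$.
\item For $r=1,\ldots,N$ in turn, draw $i'_{l,r}$ from $\sigma'$, given the earlier fine actions and player~1's earlier fine signals. The hidden events of this substage are the atoms in the next unread interval of length $h/N$ of the clock of $a'_{l,r}=(i'_{l,r},j'_{l,r})$.
\item Put $a_l:=a'_{l,R_l}$.
\end{enumerate}
Here $y_l$ is computed from $s_2(e_0)$, $a_{<l}$, and the signals of the visible events in earlier blocks.

Let $\xi_l$ consist of $e_0$, the fine actions and event counts in the first $l$ blocks, and $a_1,\ldots,a_l$. Given $\xi_{l-1}$, the unread parts of the clocks are independent Poisson processes. Let $L$ and $L'$ be the coarse and fine occupation paths. After block $l$, the clock $\Pi_a$ has been read up to $L'^a(lh)$.

\medskip
\textit{Step 3 (the occupation paths are close).} Given $\xi_{l-1}$, the action $j_l$ has law $y_l$. Put $H_l:=1-\sum_j\sqrt{y_l(j)\hat y_l(j)}$. Since $1-H_l\le e^{-H_l}$, the variable
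\[
Y:=\prod_{l=1}^n e^{H_l}\sqrt{\hat y_l(j_l)/y_l(j_l)}
\]
has expectation at most one. The definition of $\hat y_l$ telescopes to
\[
\prod_l\hat y_l(j_l)=\sum_{\tilde\theta}W_{n+1}(\tilde\theta)\ge\pi(\theta)\prod_ly_l(j_l),
\]
so $Y\ge\sqrt{\pi(\theta)}\exp(\sum_lH_l)$. By Markov's inequality, with probability at least $1-Ch$ we have $Y\le n$ and at most $\log n$ visible events. Then $\sum_lH_l\le C\log^2n$ by \eqref{E:prior}. Since $\eta_l^2\le8H_l$, we obtain
\begin{equation}\label{E:eta}
h\sum_l\eta_l\le Cn^{-1/2}\log n
\end{equation}
with probability at least $1-Ch$. As the left-hand side never exceeds $2$, \eqref{E:eta} also holds in expectation.

The increment of $L-L'$ over block $l$ is $hD_l$, where
\[
D_l:=\mathbf{1}_{a'_{l,R_l}}-\frac1N\sum_r\mathbf{1}_{a'_{l,r}}.
\]
Modify block $l$ by drawing $j'_{l,R_l}$ from $\hat y_l$ and suppressing the visible events. This changes the conditional law of the block and $R_l$ by at most $\eta_l+Ch$ in $\ell^1$. In the modified block, $R_l$ is independent of the actions, so $D_l$ has mean zero. Therefore
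\[
|\Mean[D_l\,|\,\xi_{l-1}]|\le C(\eta_l+h).
\]
Apply the maximal Azuma--Hoeffding inequality to the centered increments and use \eqref{E:eta}. We find a constant $C_1$ such that, with $\delta:=C_1n^{-1/2}\log n$,
\begin{equation}\label{E:close}
\|L-L'\|\le\delta-h
\end{equation}
holds with probability at least $1-Ch$. We may assume $h\le\delta\le1$.

\medskip
\textit{Step 4 (a strategy $\tau'$ in the fine game).} Player~2 keeps a private list $a_1,a_2,\ldots$. At the start of block $l$, he computes $y_l$ and $\hat y_l$ from this list, his initial signal, and the block totals of his signals. He draws $R_l$ and $(j'_{l,r})_r$ as in (1) and plays these actions. If he receives exactly one signal in the block, in substage $r$, he puts $a_l:=a'_{l,r}$. Otherwise he puts $a_l:=a'_{l,R_l}$.

Let $K_l$ be the transition kernel from $\xi_{l-1}$ to $\xi_l$ in the joint play. Let $K'_l$ be the one under $(\sigma',\tau')$ in $G_{nN}$. The number and the marks of the visible events in the block have the same law for both kernels. We condition on them.
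\begin{itemize}
\item If there is no visible event, the kernels coincide.
\item If there is exactly one, then for both kernels its substage $r$ is uniform and $a_l=a'_{l,r}$. Given $r$, only the law of the vector $j'_{l,\cdot}$ differs. It is
\[
\mu_r:=\hat y_l^{\otimes(r-1)}\otimes y_l\otimes\hat y_l^{\otimes(N-r)}
\]
for $K_l$, and $N^{-1}\sum_m\mu_m$ for $K'_l$. Both laws are within $\eta_l$ of $\hat y_l^{\otimes N}$ in $\ell^1$.
\item Two or more visible events have probability at most $Ch^2$.
\end{itemize}
Hence $|K_l(\xi_{l-1},\cdot)-K'_l(\xi_{l-1},\cdot)|_1\le Ch(\eta_l+h)$.

Now let $\psi$ be any function of $\xi_n$ with $|\psi|\le1$, and freeze the continuation $\psi_l:=K'_{l+1}\cdots K'_n\psi$. The expectations of $\psi$ in the two models differ by
\[
\Big|\sum_l\Mean\big[(K_l-K'_l)\psi_l(\xi_{l-1})\big]\Big|\le Ch\sum_l\Mean[\eta_l+h]\le C\delta,
\]
where $\Mean$ refers to the joint play. So the play of $G_{nN}$ under $(\sigma',\tau')$ can be coupled to agree with the fine part of the joint play, except with probability $C\delta$.

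\medskip
\textit{Step 5 (a strategy $\sigma$ in the coarse game).} We complete the coarse part of the joint play. The hidden events of coarse stage $l$ are defined to be the atoms of $\Pi_{a_l}$ in
\begin{equation}\label{E:interval}
\big(\delta+L^{a_l}((l-1)h),\ \delta+L^{a_l}(lh)\big].
\end{equation}
This interval has length $h$. The definition has no effect on Step~2.

Player~1 simulates Step~2. He keeps a copy of each clock, in which atoms carry only their signal $s_1(e)$ and atoms with $s_1(e)=\circ$ are omitted. This is all that $\sigma'$ needs. He generates the parts on $(0,\delta]$ himself.

At stage $l$, he draws $R_l$ and the actions $j'_{l,r}$, $r\neq R_l$, which requires only $\hat y_l$. He runs the block until $i'_{l,R_l}$ has been drawn, and plays this action. He then observes $j_l$, which he uses as $j'_{l,R_l}$, and his signals. Since he recognizes exclusive signals, he knows which of them come from visible events. He reports those to $\sigma'$ in substage $R_l$. He places the others independently and uniformly in the interval \eqref{E:interval} of his copy of $\Pi_{a_l}$. Then he finishes the block.

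Block $l$ reads $\Pi_a$ no further than $L'^a((l-1)h)+h$. At the start of the block, the copy is filled up to $\delta+L^a((l-1)h)$. So the simulation is possible as long as $|(L-L')((l-1)h)|\le\delta-h$. Once this fails, player~1 switches to a fixed action. This defines $\sigma$.

Before the switch, the interval \eqref{E:interval} has not been read in blocks $1,\ldots,l$. Its counts are therefore fresh Poisson variables with mean $h$, as in $G_n$, and given these counts the atoms are independent and uniform. Hence the play of $G_n$ under $(\sigma,\tau)$ can be coupled to agree with the coarse part of the joint play on the event \eqref{E:close}.

\medskip
\textit{Step 6 (matching the events).} For $1\le l\le n+1$, let $\nu_l$ be the total number of atoms of the clocks $\Pi_a$ in the respective windows
\[
\big(L'^a((l-1)h),\ L'^a((l-1)h)+2\delta\big].
\]
These windows are unread at the start of block $l$, so $\Prob(\nu_l\ge1)\le C\delta$. Call block $l$ \emph{bad} if one of the following occurs:
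\begin{itemize}
\item it has at least two visible events;
\item it has a visible event and $\nu_l\ge1$;
\item $\nu_l\ge2$, and one of these atoms lies within $h$ of the left end of its window.
\end{itemize}
Given $\xi_{l-1}$, each has probability at most $Ch\delta$. Let $\mathcal G$ be the event that \eqref{E:close} holds, $\nu_1=\nu_{n+1}=0$, and no block is bad. Then $\Prob(\mathcal G^c)\le C\delta$.

We work on $\mathcal G$. The coarse part uses the atoms of $\Pi_a$ in $(\delta,\delta+L^a(1)]$, and the fine part uses those in $(0,L'^a(1)]$. By \eqref{E:close} and $\nu_1=\nu_{n+1}=0$, these are the same atoms. In both parts they have label $a$.

Consider such an atom, at position $z$, used in coarse stage $l_0$ and in fine block $l_1$. Then
\[
z\le L'^a((l_1-1)h)+h\le\delta+L^a((l_1-1)h),
\]
so $l_0<l_1$. For $l_0\le l\le l_1$,
\[
L'^a((l-1)h)<z\le\delta+h+L^a((l-1)h)\le L'^a((l-1)h)+2\delta .
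\]
Thus the atom is counted in $\nu_l$ for every $l\in[l_0,l_1]$. Assign this interval to it. To a visible event in block $l$ assign the interval $\{l\}$. Such an event has label $a_l$ in both parts.

If the intervals of two events met, the block given by the smaller right endpoint would be bad. So the intervals are disjoint. It follows that the two parts have the same marks and labels in the same order, with at most one event per stage. Corresponding event times differ by at most $h+S$, where
\[
S:=h\,\#\{l\le n:\nu_l\ge1\}\le1,\qquad \Mean S\le C\delta .
\]

\medskip
\textit{Step 7 (conclusion).} Realize the couplings of Steps~4 and 5 on one space. Let $k$ and $k'$ be the numbers of events under $(\sigma,\tau)$ and $(\sigma',\tau')$. Both are Poisson with mean $|E|$. Put $U:=\delta+S$ if $\mathcal G$ occurs and both couplings succeed, and $U:=1$ otherwise. Then $0\le U\le2$ and $\Mean U\le C\delta$.

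By Lemma~\ref{L:Phi}, the two payoffs differ by at most $(M^{k+1}+M^{k'+1})U$. The first factor has moments of all orders. By H\"older's inequality, the expected payoffs differ by at most $C_\beta\delta^{\beta}$ for every $\beta<1$. By optimality, $(\sigma,\tau)$ yields at most $w_n$ and $(\sigma',\tau')$ yields at least $w_{nN}$. Taking $\beta$ close to one proves the lemma.
\end{proof}

\begin{theorem}\label{T:main}
If at least one player recognizes exclusive signals, then $v=\lim_nv_n$ exists. If both do, then $|v_n-v|\le C_\eps n^{-1/2+\eps}$ for every $\eps>0$.
\end{theorem}

\begin{proof}
Suppose that player~1 has the property, and fix $n$. For $m\ge n$ and $N=\lfloor m/n\rfloor$, Lemma~\ref{L:discrete} gives $|w_m-w_{nN}|\le C/N$. By Lemmas~\ref{L:key} and \ref{L:discrete},
\[
\limsup_{m\to\infty}v_m\le v_n+C_\eps n^{-1/2+\eps}.
\]
Taking the lower limit in $n$ shows that the bounded sequence $(v_n)$ converges. If player~2 has the property, exchange the players and replace $\Phi$ by $-\Phi$. This gives convergence and the opposite inequality.
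\end{proof}

\begin{remark}
(i) The exponent $1/2$ cannot be increased. In Zamir's example \cite{Za}, which has private information at time zero and no events, $v_n-v$ is of exact order $n^{-1/2}$.

(ii) The hypothesis on the signals is used only in Step~5, where player~1 must know which signals to postpone. A signal that may or may not be shared would have to be both postponed and delivered at once. This is why the proof does not reach the remaining case.

(iii) For the chains of Example~\ref{Ex:chain}, convergence extends to discounted games with infinite horizon and stage duration $h\to0$. Indeed, truncation at a large time $T$ causes an error that is small uniformly in $h$. Replacing $h$ by $T/\lfloor T/h\rfloor$ changes the transition probabilities and expected payoffs of a stage by $O(h^2)$. So does observing the cells only at the ends of stages.
\end{remark}

\subsection{Arbitrary information}
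When the payoff does not involve the labels, the marked point process plays no role.

\begin{theorem}\label{T:exo}
Consider any probability space with two filtrations. Let $\Psi(\omega,L)$ be measurable in $\omega$ and continuous in $L\in\cL$, with $\sup_L|\Psi(\cdot,L)|$ integrable. For a partition $\varpi$ of $[0,1]$, let $v_\varpi$ be the value of the game of section~\ref{SS:exo} with this payoff. Then $v_\varpi$ converges as the mesh of $\varpi$ tends to zero.

If moreover $|\Psi(\omega,L)-\Psi(\omega,L')|\le\kappa(\omega)\|L-L'\|$, then
\[
|v_\varpi-v_{\varpi'}|\le17\,(\Mean\kappa^2)^{1/2}\sqrt h
\]
for all partitions $\varpi$ and $\varpi'$ of mesh at most $h$.
\end{theorem}

\begin{proof}
\textit{Step 1 (the joint play).} By the minimax theorem for matrices, for each $B\in\R^{I\times J}$ there are $x_B\in\mathcal{P}(I)$, $y_B\in\mathcal{P}(J)$, and a number $\chi(B)$ such that
\[
B(x_B,j)\le\chi(B)\le B(i,y_B)\qquad\text{for all }i,j.
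\]
The function $\chi$ is $1$-Lipschitz for the maximum norm.

Let $\tau$ be optimal for player~2 in the game on $\varpi=(u_l)$. Let $\sigma'$ be optimal for player~1 in the game on $\varpi'=(u'_l)$. Run both games with the same $\omega$, and put $B(t):=L(t)-L'(t)$. At time $u_{l-1}$, draw $j_l$ from $\tau$ and $i_l$ from $x_{B(u_{l-1})}$. At time $u'_{l-1}$, draw $i'_l$ from $\sigma'$ and $j'_l$ from $y_{B(u'_{l-1})}$. All draws use fresh randomness.

The matrix $B(t)$ involves only actions chosen strictly before $t$. At time $u_{l-1}$, player~1 can thus simulate all such actions of the second game from $\cF^1_{u_{l-1}}$ and $a_{<l}$. So his behavior in the first game is a strategy. Symmetrically, so is the behavior of player~2 in the second game. Hence
\begin{equation}\label{E:exo}
v_{\varpi'}-v_\varpi\le\Mean[\Psi(\cdot,L')-\Psi(\cdot,L)].
\end{equation}

\textit{Step 2 (the estimate).} Put
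\[
U_l:=B(u_{l-1})(a_l)-\chi(B(u_{l-1})),\qquad
U'_l:=\chi(B(u'_{l-1}))-B(u'_{l-1})(a'_l).
\]
Each has nonpositive conditional mean given $\omega$ and all earlier actions, and modulus at most $2\|B\|$. The entries of $B$ are $1$-Lipschitz in time, and $\frac{\dd}{\dd t}|B|^2=2B(a(t))-2B(a'(t))$. Therefore
\[
|B(t)|^2\le2\sum_l(u_l\wedge t-u_{l-1}\wedge t)U_l+2\sum_l(u'_l\wedge t-u'_{l-1}\wedge t)U'_l+8h .
\]
Each sum attains its maximum over $t$ at a point of its own partition, where it is at most its martingale part. Let $m^2:=\Mean\|B\|^2$. By Doob's inequality, the expected maximum of each sum is at most $4m\sqrt h$. So $m^2\le16m\sqrt h+8h$, which gives $m\le17\sqrt h$.

The Lipschitz case now follows from \eqref{E:exo}, the Cauchy--Schwarz inequality, and symmetry. In general, $\Psi(\omega,\cdot)$ is uniformly continuous on $\cL$ and has an integrable bound. Hence the right-hand side of \eqref{E:exo} tends to zero as $h\to0$, uniformly in the partitions.
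\end{proof}

\begin{cor}\label{C:exo}
If $\lambda$ does not depend on $a$, then, for arbitrary $s_1$ and $s_2$, the limit $v$ exists and $|v_n-v|\le Cn^{-1/2}$.
\end{cor}

\begin{proof}
Here $\Phi$ does not depend on $\alpha$. By Lemma~\ref{L:Phi}, Theorem~\ref{T:exo} applies with $\kappa=M^{k+1}$.
\end{proof}

\begin{example}
(i) Let $\Psi(\omega,L)=\sum_aG(\omega,a)L^a(1)$ for a bounded random matrix $G$, and let the filtrations be constant. Then the existence of the asymptotic value in \cite{MZ} extends to arbitrary correlated type spaces. The rate $n^{-1/2}$ is uniform over all information structures.

(ii) Let $\dot X=f(X,a)$ with a random initial point and $f$ bounded and Lipschitz. Let player $p$ observe only the actions and $Y^p_t=\int_0^t\varphi_p(X)\,\dd u+W^p_t$. Here $\varphi_p\in C_b^2$, and $W^1$, $W^2$ are Brownian motions, independent of each other and of $X(0)$. By Girsanov's theorem, $Y^1$ and $Y^2$ can be made exogenous. After integration by parts in $\int\varphi_p(X)\,\dd Y^p$, the density is continuous in $L$ and at most $C\exp(C\sup_t|(Y^1_t,Y^2_t)|)$. So this differential game with private noisy observations has a limit value for every bounded continuous payoff $g(X)$.
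\end{example}

\section{Public signals and a non-local Isaacs equation}\label{S:Isaacs}

Consider Example~\ref{Ex:chain} with $s_1=s_2$, no initial signal, and initial law $p_0\in\mathcal{P}(Z)$. Let the running and terminal payoffs be given by vectors $\ell^a,g\in\R^Z$. For a signal $s\neq\circ$, let $R^{a,s}$ be the matrix of rates of the transitions with signal $s$. Let $Q^a$ be the generator of the chain minus $\sum_sR^{a,s}$. For row vectors $p\in\R^Z$, put
\[
H^\psi(t,p,\zeta):=\val_{a\in I\times J}\Big[p\cdot\ell^a+(pQ^a)\cdot\zeta+\sum_s\psi(t,pR^{a,s})\Big],
\]
where $\val$ is the value of the matrix game in mixed actions.

\begin{theorem}\label{T:Isaacs}
Among locally Lipschitz functions on $[0,1]\times\R^Z$ that are bounded by a multiple of $|p|$, exactly one function $V$ is a viscosity solution of
\begin{equation}\label{E:Isaacs}
-\partial_tu-H^\psi(t,p,\nabla u)=0,\qquad u(1,p)=p\cdot g,
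\end{equation}
with $\psi=V$. Moreover, $v=V(0,p_0)$.
\end{theorem}

\begin{proof}
(i) Uniqueness. For fixed $\psi$ in this class, $H^\psi$ is Lipschitz in $\zeta$ with constant $C|p|$. It is locally Lipschitz in $(t,p)$ with a constant of order $1+|\zeta|$. Under these conditions, continuous viscosity subsolutions of \eqref{E:Isaacs} lie below continuous supersolutions \cite{Is}.

Let $c_Q:=\max_a\|Q^a\|$, $c_R:=\max_a\sum_s\|R^{a,s}\|$, and $\beta:=c_Q+2c_R$. Suppose that two solutions satisfy $|V-\tilde V|\le ce^{\beta(1-t)}|p|$. For every $\eps>0$,
\[
\tilde V+\tfrac c2\,e^{\beta(1-t)}\sqrt{|p|^2+\eps}
\]
is a supersolution of \eqref{E:Isaacs} with $\psi=V$, because $\frac c2(\beta-c_Q)=c\,c_R$. By comparison and symmetry, $c$ can be replaced by $c/2$. Iterating gives $V=\tilde V$.

(ii) Existence. For $h=1/n$ small, put $V_n(1,p):=p\cdot g$ and
\[
V_n(t,p):=\val_a\Big[hp\cdot\ell^a+V_n(t+h,p+hpQ^a)+h\sum_sV_n(t+h,pR^{a,s})\Big].
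\]
These functions are positively homogeneous in $p$. The recursion is thus Shapley's equation, in unnormalized beliefs, for the game in which a stage has at most one event and the mark $e$ has probability $h\lambda$. Give that event a uniform time within its stage. Then the law of a stage differs from its law in $\Gamma_n$ by $O(h^2)$, and so does its expected payoff. Hence $|V_n(0,p_0)-v_n|\le Ch$.

The matrices $\mathrm{Id}+hQ^a$ and $hR^{a,s}$ are nonnegative and add up to a stochastic matrix. By induction, the functions $V_n$ are uniformly Lipschitz in $p$ for $|\cdot|_1$. It follows that $|V_n(t,p)-V_n(t+h,p)|\le Ch|p|$. After linear interpolation in time, a subsequence converges locally uniformly to some $V$ in the stated class.

Along this subsequence the non-local terms converge locally uniformly. With these terms frozen, the recursion is a monotone and consistent scheme for \eqref{E:Isaacs} with $\psi=V$. So $V$ is a viscosity solution \cite{BS}, and $v=V(0,p_0)$.
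\end{proof}

\appendix

\section{Proof of Lemma~\ref{L:Phi}}

The bound on $|\Phi|$ follows from the boundedness of the data. Put $\eps:=\|L-\tilde L\|+\max_q|t_q-\tilde t_q|$ and $t_0=\tilde t_0=0$. Let $\varphi$ be any of $f$, $\ell$, and $\lambda$, with $a$ and $e$ fixed.

Since $f$ is bounded, $t\mapsto(t,X^q)$ is $\rho$-Lipschitz on $[t_q,1]$, uniformly in $q$. Integration by parts gives
\begin{equation}\label{E:parts}
\Big|\int_u^{u'}\varphi(t,X^q)\,\dd(L^a-\tilde L^a)(t)\Big|\le C\eps\qquad\text{for }t_q\le u\le u'\le1 .
\end{equation}
Let $\bar t_q:=t_q\vee\tilde t_q$ and $\rho_q:=\sup_{t\ge\bar t_q}\rho((t,X^q),(t,\tilde X^q))$. By \eqref{E:flow}, \eqref{E:parts}, and Gronwall's inequality,
\[
\rho_q\le C\big[\rho((\bar t_q,X^q),(\bar t_q,\tilde X^q))+\eps\big].
\]
In particular, $\rho_0\le C\eps$. Moving both times to $\bar t_{q+1}$ shows that
\begin{equation}\label{E:prejump}
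\rho((t_{q+1},X^q),(\tilde t_{q+1},\tilde X^q))\le\rho_q+C\eps .
\end{equation}
Hence the next jump sizes, which are bounded, differ by at most $C(\rho_q+\eps)$. Adding these jumps and moving again to $\bar t_{q+1}$, we obtain $\rho_{q+1}\le C(\rho_q+\eps)$. Thus $\rho_q\le C^{q+1}\eps$, with a larger $C$.

Outside a set of times of measure at most $k\eps$, the paths $X$ and $\tilde X$ have had the same number $q$ of events. At such times $t\ge\bar t_q$, and their distance is at most $\rho_q$. Together with \eqref{E:parts}, used on the $k+1$ intervals between events, this shows that the integrals in $\Phi$ differ by at most $C^{k+1}\eps$. By \eqref{E:prejump}, the same holds for each of the $k$ factors in the product. All factors are bounded, and the lemma follows. \qed

\end{document}
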